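\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The minimal isogeny from the new part of $J_0(p^2)$\\ to the non-split Cartan Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\St}{\mathrm{St}}
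\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\maketitle

\begin{abstract}
For a prime $p\geq 7$, we show that the least degree of an isogeny from the new quotient of $J_0(p^2)$ to the Jacobian of the non-split Cartan curve $X_{ns}(p)$ is the numerator of $(p+1)/12$. This degree is attained by a cyclic isogeny over a quadratic field, and it is the greatest common divisor of the degrees of the isogenies over $\Q$. In particular, the two abelian varieties are isomorphic, over $\Q$ or over $\C$, if and only if $p=11$.
\end{abstract}

\section*{Introduction}

The Jacobian $J_{ns}(p)$ of the modular curve $X_{ns}(p)$ attached to a non-split Cartan group of prime level $p$ is usually studied through a theorem of Chen \cite{Chen}, which was given a representation-theoretic proof in \cite{Edi}: it is isogenous over $\Q$ to the quotient $J_0(p^2)^{\new}$ of $J_0(p^2)$ by its old subvariety. The isogeny class does not determine the period lattice, the torsion or the Faltings height, so one would like to know how far apart these two abelian varieties are. Both vanish for $p\leq5$, and we assume $p\geq 7$ throughout.

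Explicit isogenies are constructed in \cite{Chen2} and \cite{RW} for the normalizers of the Cartan groups, and in \cite{CS} for the Cartan groups themselves. As for degrees, de Smit and Edixhoven \cite{dSE} prove that, for every prime $\ell\nmid p^2-1$, there is an isogeny $J_0(p^2)\to J_{ns}(p)\times J_0(p)^2$ of degree prime to $\ell$. For $p=11$, Fern\'andez and Gonz\'alez \cite[Theorem 3.1]{FG} show by computing period matrices that $J_0(121)^{\new}$ and $J_{ns}(11)$ are isomorphic over $\Q$.

In this article we extend this last result to every $p$. Put
$$n:=\frac{p+1}{\gcd(p+1,12)},\qquad\qquad K:=\Q\Big(\sqrt{(-1)^{(p-1)/2}\,p}\,\Big).$$
Theorem \ref{main} states that \emph{there is a cyclic isogeny $J_0(p^2)^{\new}\to J_{ns}(p)$ of degree $n$ defined over $K$, that $n$ divides the degree of every isogeny between these varieties over $\C$, and that $n$ is the greatest common divisor of the degrees of those defined over $\Q$}. So there is no isomorphism for $p\neq11$, while for $p=11$ we obtain an explicit one over $\Q$ without numerical computation. For $p\geq13$ we do not decide whether a single isogeny of degree $n$ can be defined over $\Q$; Remark \ref{obstruction} shows why our method needs $K$.

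Section \ref{curve} deals with the Shimura covering of $X_{ns}(p)$, which has degree $n$, and with its effect on the Faltings height. This is the source of the lower bound. In Section \ref{lattices} we compare two lattices attached to the split and non-split tori of $\PGL_2(\F_p)$. They turn out to be locally isomorphic at every prime, and a Brauer tree together with strong approximation makes them globally isomorphic over $\PSL_2(\F_p)$. The theorem is proved in Section \ref{jacobian}, along with some consequences for optimal quotients and for the curve $X_{ns}^+(p)$.

\section{The modular curve $X_{ns}(p)$}\label{curve}

Let $G:=\PGL_2(\F_p)$ and $S:=\PSL_2(\F_p)$. Let $T$ and $T'$ be a split and a non-split torus in $G$; they are cyclic of orders $p-1$ and $p+1$. Take the compactified moduli curve over $\Q$ of elliptic curves with a basis of their $p$-torsion, and let $Y$ be its quotient by the scalar matrices. The group $G$ acts on the right on $Y$ over $\Q$, and
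$$Y/T=X_0(p^2),\qquad\qquad Y/T'=X_{ns}(p).$$
The two degeneracy maps $X_0(p^2)\to X_0(p)$ are the projections $Y/T\to Y/B$ for the two Borel subgroups $B$ containing $T$; see Section 1 of \cite{Edi}.

Over $K$, the curve $Y$ has two components, which are switched by the elements of $G$ outside $S$. We fix one of them and call it $X$. It is a model of the classical curve attached to $\Gamma(p)$. Neither torus lies in $S$, so we have over $K$ the quotient maps
$$\pi\colon X\longrightarrow X_0(p^2),\qquad\qquad \pi'\colon X\longrightarrow X_{ns}(p)$$
by the groups $T\cap S$ and $C:=T'\cap S$. We write $H$ for the right $S$-module $H_1(X(\C),\Z)$.

\begin{lemma}\label{coker}
For a subgroup $D$ of $S$, let $D^0$ be the subgroup generated by its elements of order $2$, $3$ or $p$. The cokernel of $H\to H_1(X/D,\Z)$ is the abelianization of $D/D^0$, compatibly with inclusions of subgroups.
\end{lemma}

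\begin{proof}
The covering $X\to X/S=X(1)$ has three branch points, with indices $2,3,p$, and $S$ has a single conjugacy class of subgroups of each of these orders. So $D^0$ is generated by the elements of $D$ having a fixed point, and $X/D^0\to X/D$ is the maximal unramified subcovering of $X\to X/D$. This gives an exact sequence $\pi_1(X)\to\pi_1(X/D)\to D/D^0\to1$, which it suffices to abelianize.
\end{proof}

\begin{lemma}\label{coinv}
The group of coinvariants $H\otimes_{\Z[S]}\Z$ is trivial.
\end{lemma}

\begin{proof}
The fundamental group $\Pi$ of $X$ is the kernel of a surjection onto $S$ from the triangle group $\Delta=\langle a,b\mid a^2=b^3=(ab)^p=1\rangle$, which is perfect. The coinvariants are $\Pi/[\Delta,\Pi]$. Now $\Delta/[\Delta,\Pi]$ is a perfect central extension of $S$, hence is either $S$ or the universal central extension $\SL_2(\F_p)$ \cite[V.25.7]{Hup}. The image of $a$ is a non-central involution, and $\SL_2(\F_p)$ has none.
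\end{proof}

Let $A$ be the quotient of $\Jac(Y)$ by the identity component of the kernel of $\Jac(Y)\to J_{ns}(p)$. It comes with an isogeny
$$\nu\colon A\longrightarrow J_{ns}(p)$$
defined over $\Q$, which identifies $H_1(A,\Z)$ with $\pi'_*H$. Since $C$ is cyclic of order $(p+1)/2$, Lemma \ref{coker} shows that \emph{the kernel of $\nu$ is cyclic of order $n$}. The kernel of the dual isogeny $\hat\nu\colon J_{ns}(p)\to\hat A$ is the \emph{Shimura subgroup}
$$\Sigma:=\ker\big(\pi'^*\colon J_{ns}(p)\longrightarrow\Jac(X)\big),$$
which already appears in the last proof of \cite{dSE}. The next argument follows the treatment of $X_0(p)$ in \cite[II.2 and II.11]{Maz}.

\begin{prop}\label{mu}
Over $R:=\Z[1/p,e^{2\pi i/p}]$, the variety $J_{ns}(p)$ extends to an abelian scheme $\cJ$, and $\Sigma$ extends to a closed subgroup scheme of $\cJ$ isomorphic to $\mu_n$.
\end{prop}

\begin{proof}
The moduli scheme $\cX$ extending $X$ is smooth and projective over $R$ with geometrically connected fibres, and so are its quotients by subgroups of $S$; see Chapter 10 of \cite{KM} and the notes to it. We take for $\cJ$ the relative Jacobian of $\cX/C$.

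The stabilizer in $S$ of a geometric point of $\cX$ has order $p$ at a cusp, and is otherwise isomorphic to $\operatorname{Aut}(E)/\{\pm1\}$ for an elliptic curve $E$. In every characteristic, including $2$ and $3$, the elements of the latter group have order at most $3$. Hence every element of $C$ with a geometric fixed point lies in $C^0$. So $C/C^0$ acts freely on the geometric points of $\cX/C^0$, and $\cX/C^0\to\cX/C$ is an \'etale $\Z/n\Z$-torsor.

By \cite[III.4.16]{Mil}, this torsor defines a homomorphism $\mu_n\to\cJ$. If its kernel on a geometric fibre contained $\mu_\ell$ for some prime $\ell$, the subcovering of degree $\ell$ would be trivial on that fibre, against the connectedness of the fibres of $\cX/C^0$. So it is a closed immersion. On the generic fibre its image lies in $\Sigma$, and both groups have order $n$.
\end{proof}

Let $h$ denote the stable Faltings height. It takes the same value on an abelian variety and on its dual \cite[Corollaire 2.1.3]{Ray}. For an isogeny $\varphi\colon A_1\to A_2$ of semistable abelian varieties over a number field $F$, Lemma 5 in \cite{Fal} gives
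\begin{equation}\label{faltings}
h(A_2)-h(A_1)=\frac12\log\deg\varphi-\frac{\log m(\varphi)}{[F:\Q]}.
\end{equation}
Here the positive integer $m(\varphi)$ is the order of the module of invariant differentials of the kernel of the extension of $\varphi$ to the connected N\'eron models. The use of this formula to single out a member of an isogeny class goes back to \cite{Ste} in the case of elliptic curves.

\begin{prop}\label{height}
One has $h(J_{ns}(p))=h(A)+\frac12\log n$. Every isogeny over $\C$ between $A$ and $J_{ns}(p)$, in either direction, has degree divisible by $n$.
\end{prop}

\begin{proof}
Take $F$ large enough. The extension of $\hat\nu$ is \'etale above $p$, because $p\nmid n$, and it has kernel $\mu_n$ elsewhere by Proposition \ref{mu}. Thus $m(\hat\nu)=n^{[F:\Q]}$, and $h(A)=h(\hat A)=h(J_{ns}(p))-\frac12\log n$.

An isogeny $\varphi$ from $A$ or from $\hat A$ to $J_{ns}(p)$ is defined over a number field $F$, which we may enlarge. Then (\ref{faltings}) reads
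$$\big(\deg\varphi/n\big)^{[F:\Q]}=m(\varphi)^2,$$
so the rational number $\deg\varphi/n$ is an integer. An isogeny $J_{ns}(p)\to A$ has the same degree as its dual, which is of this form.
\end{proof}

\section{The lattices attached to the two tori}\label{lattices}

In this section we prove the result on integral representations that will identify $A$ with $J_0(p^2)^{\new}$. A prime $\ell$ as a subscript on a lattice or on a $\Q$-vector space stands for the tensor product with $\Z_\ell$.

Let $\eta$ denote both the Legendre symbol, with $\eta(0)=0$, and the non-trivial character of $G/S$. Fix a generator $z$ of $\F_{p^2}^*$ and put
$$\epsilon:=z^{p+1},\qquad t_1:=\frac{1+\epsilon}2,\qquad t_2:=\frac{z+z^p}2,\qquad d_i:=t_i^2-\epsilon.$$
Then $\eta(\epsilon)=-1$, $\eta(d_1)=1$ and $\eta(d_2)=-1$. Moreover $t_1t_2\neq0$ and $t_1\neq\pm t_2$. The matrices with trace $2t_i$ and determinant $\epsilon$ map bijectively onto the conjugacy class of an element $g_i$ of $G$. This class has size $p(p+1)$ for $i=1$ and $p(p-1)$ for $i=2$.

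The irreducible characters of $G$ are $1$, $\eta$, the Steinberg character $\St$, and the following ones, where $\zeta\neq\pm1$ is taken up to inversion \cite[Table 2.1]{Edi}:
$$\begin{array}{l||c|c|c||c}
\chi&\chi(1)&\chi(g_1)&\chi(g_2)&\lambda_\chi\\ \hline\hline
\eta\St&p&-1&1&4\\
\rho_\zeta\quad(\zeta^{p-1}=1)&p+1&\zeta+\zeta^{-1}&0&2-\zeta-\zeta^{-1}\\
\sigma_\zeta\quad(\zeta^{p+1}=1)&p-1&0&-\zeta-\zeta^{-1}&2-\zeta-\zeta^{-1}
\end{array}$$
The last column is the definition of $\lambda_\chi$. All these characters are real. Through a fixed embedding of $\overline\Q$ in $\overline\Q_p$, they take values in $\Z_p$ and every $\lambda_\chi$ lies in $\Z_p^*$.

The group $G$ acts by conjugation on the space $V$ of trace zero $2\times2$ matrices over $\F_p$, preserving the forms $\langle v,w\rangle:=\frac12\operatorname{tr}(vw)$ and $Q(v):=\langle v,v\rangle=-\det v$. We identify
$$G/T=\Omega:=\{v\in V\mid Q(v)=1\},\qquad G/T'=\Omega':=\{w\in V\mid Q(w)=\epsilon\},$$
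and we regard $\Omega$ and $\Omega'$ as orthonormal bases of $\Q[\Omega]$ and $\Q[\Omega']$. Adjoint maps are denoted by a star.

By taking eigenlines, $\Omega$ is also the set of ordered pairs of distinct points in $\PP^1(\F_p)$. Let $W\subset\Q[\Omega]$ be the intersection of the kernels of the two projections to $\Q[\PP^1(\F_p)]$, and let $W'\subset\Q[\Omega']$ be the subspace of degree zero. The orthogonal complement $W^\perp$ is spanned by the two pull-backs of $\Q[\PP^1(\F_p)]$ and has character $1+2\,\St$. By \cite[Table 2.2]{Edi}, both $W$ and $W'$ contain each character in the above table exactly once, and no other.

Let $L$ be the orthogonal projection of $\Z[\Omega]$ to $W$. Let $I:=\Z[\Omega']\cap W'$, and let $I^\vee$ be the orthogonal projection of $\Z[\Omega']$ to $W'$. The group $I^\vee/I$ is cyclic of order $p(p-1)$, and we define the lattice $L'$ by
$$I\subset L'\subset I^\vee,\qquad\qquad [L':I]=p.$$
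Thus $L'_p=I^\vee_p$, and $L'_\ell=I_\ell$ for $\ell\neq p$. Our goal is to compare $L$ with $L'$. Away from $p$ we use the $G$-equivariant map
$$\Phi\colon\Z[\Omega]\longrightarrow\Z[\Omega'],\qquad
[v]\longmapsto\sum_{w\in\Omega'}\Big(\eta\big(\langle v,w\rangle-t_1\big)-\eta\big(\langle v,w\rangle-t_2\big)\Big)[w].$$
Like the map in \cite{CS}, it is a combination of double coset operators, though with other coefficients.

\begin{lemma}\label{eigen}
The map $\Phi$ vanishes on $W^\perp$ and induces an isomorphism $W\to W'$. On the constituent $\chi$ of $W$, the map $\Phi^*\Phi$ is multiplication by $p^2\lambda_\chi$.
\end{lemma}

\begin{proof}
Write $\delta(\cdot)$ for $1$ or $0$ according to whether a condition holds or not. For $\xi\in V$ and $r\in\F_p$, we claim that
\begin{equation}\label{count}
\#\{v\in\Omega\mid\langle v,\xi\rangle=r\}=a(\xi)+p\,\delta\big(r^2=Q(\xi)\big)+p^2\,\delta(\xi=0,\ r=0)
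\end{equation}
with $a(\xi)$ independent of $r$. For $\xi=0$ this holds with $a(0)=0$. Otherwise, $\xi$ is conjugate to $\left(\begin{smallmatrix}0&q\\1&0\end{smallmatrix}\right)$ for $q=Q(\xi)$. We are then counting the solutions of $x^2=qy^2-2ry+1$, and (\ref{count}) holds with $a(\xi)=p-\eta(q)$.

Fix $w,w'\in\Omega'$ and put $c:=\langle w,w'\rangle$. The entry of $\Phi\Phi^*$ at $(w,w')$ is $N_{11}-N_{12}-N_{21}+N_{22}$, where
\begin{align*}
N_{ij}&:=\sum_{v\in\Omega}\eta\big(\langle v,w\rangle-t_i\big)\,\eta\big(\langle v,w'\rangle-t_j\big)\\
&\phantom{:}=\sum_{u\in\F_p^*}\eta(u)\,\#\{v\in\Omega\mid\langle v,uw-w'\rangle=ut_i-t_j\}.
\end{align*}
The second expression comes from the identity $\eta(x)\eta(y)=\sum_u\eta(u)\,\delta(ux=y)$. We now insert (\ref{count}). Its first term does not depend on $i,j$ and cancels in the alternating sum. Its third term requires $u=\pm1$, hence $u=1$, $i=j$ and $w=w'$. Its second term contributes to $N_{ij}$ the sum of $p\,\eta(u)$ over the distinct roots in $\F_p$ of
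$$d_i\,u^2-2(t_it_j-c)\,u+d_j=0.$$
For $i\neq j$ this sum is zero, since the product of the roots is a non-square. For $i=j$ the equation is $u+u^{-1}=s$ with $s=2(t_i^2-c)/d_i$. As $u+u^{-1}\pm2=(u\pm1)^2/u$, the sum of $\eta(u)$ over its roots is
$$\eta(s+2)+\eta(s-2)=\eta(d_i)\big(\eta(4t_i^2-2\epsilon-2c)+\eta(2\epsilon-2c)\big),$$
a formula which also holds when there are no roots. So the entry is
\begin{equation}\label{entry}
2p^2\,\delta(w=w')+p\,\eta(4t_1^2-2\epsilon-2c)-p\,\eta(4t_2^2-2\epsilon-2c).
\end{equation}

Next, the number of matrices $g$ with trace $2t_i$, determinant $\epsilon$ and $gw=w'g$ is
\begin{equation}\label{class}
1-\eta(4t_i^2-2\epsilon-2c).
\end{equation}
Indeed, if $c=-\epsilon$ then $w+w'$ is an isotropic vector in the anisotropic plane $w^\perp$, so $w'=-w$. A matrix anticommuting with $w$ has trace zero, so there is no such $g$, in agreement with (\ref{class}). If $c\neq-\epsilon$ then $w+w'$ is invertible, and the solutions of $gw=w'g$ are $g=(w+w')(x+yw)$ for $x,y\in\F_p$. This matrix has trace $2(\epsilon+c)y$ and determinant $-2(\epsilon+c)(x^2-\epsilon y^2)$. The trace determines $y$, and the remaining condition is $4(\epsilon+c)^2x^2=\epsilon\,(4t_i^2-2\epsilon-2c)$, which gives (\ref{class}).

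Let $\kappa_i\in\Z[G]$ be the sum of the conjugates of $g_i$. From (\ref{entry}) and (\ref{class}) we get $\Phi\Phi^*=2p^2-p\,\kappa_1+p\,\kappa_2$ on $\Q[\Omega']$. On a constituent $\chi$, this is the scalar
$$p^2\left(2-\frac{(p+1)\chi(g_1)-(p-1)\chi(g_2)}{\chi(1)}\right),$$
which is $0$ for $\chi=1$ and $p^2\lambda_\chi\neq0$ otherwise. So $\Phi(\Q[\Omega])=W'$. As $W^\perp$ and $W'$ have no common constituent, the statement follows.
\end{proof}

\begin{prop}\label{away}
One has $\Phi(L_\ell)=L'_\ell$ for every prime $\ell\neq p$.
\end{prop}

\begin{proof}
By Lemma \ref{eigen}, $\Phi(L)=\Phi(\Z[\Omega])$ is a sublattice of $I$. We compute its index from discriminants. That of $I$ is $p(p-1)$.

The dual of $L$ is $\Z[\Omega]\cap W$. This is the lattice of cycles of the bipartite graph whose vertices are two copies of $\PP^1(\F_p)$ and whose edges are the pairs of distinct points. Its discriminant is the number of spanning trees of the graph \cite{BHN}. The Laplacian has the simple eigenvalues $0,\,2p$ and the eigenvalues $p-1,\,p+1$ with multiplicity $p$. By Kirchhoff's theorem, the number of spanning trees is $p\,(p-1)^p(p+1)^{p-1}$, and the discriminant of $L$ is its inverse.

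For even $m$, the product of $1-\zeta$ over the $m$-th roots of unity $\zeta\neq\pm1$ is $m/2$. So the determinant of $p^{-2}\Phi^*\Phi$ on $W$ is
$$4^p\Big(\frac{p-1}2\Big)^{p+1}\Big(\frac{p+1}2\Big)^{p-1}=(p-1)^{p+1}(p+1)^{p-1}.$$
Therefore
$$[I:\Phi(L)]^2=\frac{p^{2\dim W}\,(p-1)^{p+1}(p+1)^{p-1}}{p\,(p-1)^p(p+1)^{p-1}\cdot p\,(p-1)}$$
is a power of $p$.
\end{proof}

We turn to the prime $p$. The first assertion below is also a consequence of Th\'eor\`eme 3 in \cite{dSE}.

\begin{prop}\label{atp}
There is a $\Z_p[G]$-isomorphism $\Theta\colon L_p\to L'_p$. Moreover $p^{-1}\Phi=\Theta\beta$, where $\beta$ acts on each constituent $\chi$ of $W_p$ as a scalar $\beta_\chi\in\Z_p^*$.
\end{prop}

\begin{proof}
The $\Z_p[G]$-modules $\Z_p[\Omega]$ and $\Z_p[\Omega']$ are projective, since the tori have order prime to $p$. The central idempotent $e_{\St}$ lies in $\Z_p[G]$, since $\St(1)=p$. Hence
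$$M:=(1-e_{\St})\,\Z_p[\Omega]$$
is projective, and it has the same character as $\Z_p[\Omega']$. Projective modules are determined by their characters \cite[\S16.1]{Ser}, so there is an isomorphism $\Theta\colon M\to\Z_p[\Omega']$. Projecting away from the trivial character gives $\Theta(L_p)=L'_p$.

Both $M$ and $\Z_p[\Omega']$ are unimodular, the former as an orthogonal direct summand of $\Z_p[\Omega]$. So $\Theta^*\Theta$ is an automorphism of $M$. The constituents of $W_p$ are absolutely irreducible, distinct and self-dual, hence mutually orthogonal. Thus $\beta:=p^{-1}\Theta^{-1}\Phi$ acts on them by scalars and is self-adjoint. The relation $p^{-2}\Phi^*\Phi=\beta^2\,\Theta^*\Theta$ and Lemma \ref{eigen} show that these scalars are units.
\end{proof}

To pass from local to global isomorphisms, we recall how the above modules restrict to $S$. One has $\eta\rho_\zeta=\rho_{-\zeta}$ and $\eta\sigma_\zeta=\sigma_{-\zeta}$. So the $p-2$ characters $\rho_\zeta,\sigma_\zeta$ have $k:=(p-1)/2$ distinct restrictions $\theta_1,\dots,\theta_k$. One of them, $\theta_k$, comes from the single character with $\zeta^2=-1$ and is the sum of two distinct irreducible characters. Each of the others is irreducible and comes from a pair $\{\chi,\eta\chi\}$. The Brauer tree of the principal $p$-block of $S$ is a line with ends $\theta_0:=1$ and $\theta_k$ \cite[Chapter 10]{Bon}. This means that, for a suitable numbering, the indecomposable projective $\Z_p[S]$-modules have characters
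$$\St,\qquad\theta_0+\theta_1,\qquad\theta_1+\theta_2,\qquad\dots,\qquad\theta_{k-1}+\theta_k.$$
Their sum is the character of $M$ on $S$. We can therefore write
\begin{equation}\label{tree}
M=M_0\oplus M_1\oplus\dots\oplus M_k,
\end{equation}
where the summands have these characters in this order. They can be taken $G$-stable. Indeed, the simple $\F_p[G]$-modules remain simple over $S$ and $[G:S]$ is prime to $p$, so the indecomposable projective $\Z_p[G]$-modules remain indecomposable over $S$. Note that $\theta_{j-1}$ and $\theta_j$ have different degrees, because $p$ divides the rank of $M_j$.

The next proof applies the classical method of Eichler and Jacobinski \cite{Jac} for lattices in one genus.

\begin{prop}\label{global}
The lattices $L$ and $L'$ are isomorphic as $\Z[S]$-modules.
\end{prop}

\begin{proof}
Consider the semisimple algebra $\mathcal E:=\End_{\Q[S]}(W)$. After extending scalars to $\R$ or to $\Q_p$, it becomes the product of $k-1$ algebras of $2\times2$ matrices, attached to $\theta_1,\dots,\theta_{k-1}$, and two commutative algebras, attached to $\St$ and $\theta_k$. So the group $\mathcal E^1$ of elements with reduced norm $1$ in the centre of $\mathcal E$ is a simply connected semisimple group over $\Q$, whose real points form a product of copies of $\SL_2(\R)$. By strong approximation \cite[Theorem 7.12]{PR}, its rational points are dense in its finite adelic points.

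Let $\beta\in\mathcal E_p$ be as in Proposition \ref{atp}. Each of the $k+1$ components of its reduced norm has the form $\beta_\chi$ or $\beta_\chi\beta_{\eta\chi}$, so it lies in $\Z_p^*$. For $c_0,\dots,c_k\in\Z_p^*$, the automorphism of $M$ acting as $c_j$ on $M_j$ induces an element $\gamma\in\mathcal E_p$ such that $\gamma L_p=L_p$. The components of its reduced norm at $\St,\theta_1,\dots,\theta_k$ are
$$c_0,\qquad c_1c_2,\qquad c_2c_3,\qquad\dots,\qquad c_{k-1}c_k,\qquad c_k.$$
There is no component at $\theta_0$, which does not occur in $W$. Solving from right to left, we can choose the $c_j$ so that $\gamma$ and $\beta$ have the same reduced norm.

Then $\beta^{-1}\gamma$ lies in $\mathcal E^1(\Q_p)$. Since stabilizers of lattices are open, there is an element $\alpha\in\mathcal E^1(\Q)$ such that
$$\alpha L_p=\beta^{-1}\gamma L_p=\beta^{-1}L_p\qquad\text{and}\qquad\alpha L_\ell=L_\ell\ \text{ for all }\ell\neq p.$$
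By Propositions \ref{away} and \ref{atp}, the map $p^{-1}\Phi\alpha$ sends $L_\ell$ onto $L'_\ell$ for every prime $\ell$, including $p$. So it sends $L$ onto $L'$.
\end{proof}

Let $\iota$ denote the involution $[v]\mapsto[-v]$ on both $\Q[\Omega]$ and $\Q[\Omega']$. It commutes with $\Phi$, hence with every $G$-equivariant map $W\to W'$, because $\End_{\Q[G]}(W)$ is commutative.

\begin{rem}\label{obstruction}
The lattices $L$ and $L'$ are \emph{not} isomorphic as $\Z[G]$-modules. By Propositions \ref{away} and \ref{atp}, an isomorphism would have the form $\Psi=p^{-1}\Phi u$, for a unit $u$ in the maximal order of $\End_{\Q[G]}(W)$. The parts of $L_p$ and $L'_p$ on which $\iota=-1$ are projective and unimodular, so $\Psi^*\Psi$ would be an automorphism of the former. Its eigenvalues $u_\chi^2\lambda_\chi$ would then be congruent mod $p$ on each indecomposable summand. Apart from $\eta\St$, such a summand consists of one $\rho_\zeta$ and one $\sigma_{\zeta'}$. By \cite[Table 2.2]{Edi}, the characters involved are those with $\zeta^k=-1$ and $\zeta'^{\,k+1}=1$. Both families are Galois stable, so the product of the $u_\chi$ over each of them is $\pm1$. We would get
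$$\prod_{\zeta^k=-1,\ \zeta\neq-1}(1-\zeta)\ \equiv\prod_{\zeta^{k+1}=1,\ \zeta\neq\pm1}(1-\zeta)\pmod p.$$
For either parity of $k$, this says $2\equiv k+1\pmod p$, which is false for $p>3$.
\end{rem}

\section{The Jacobian of $X_{ns}(p)$}\label{jacobian}

We first translate lattices into abelian varieties. For an $S$-stable lattice $\Lambda$, let $\cH(\Lambda)$ be the image of $H\otimes_{\Z[S]}\Lambda$ in $H\otimes_{\Z[S]}(\Lambda\otimes\Q)$. Let $v_0\in\Omega$ and $w_0\in\Omega'$ be the base points, with stabilizers $T$ and $T'$. The group $S$ is transitive on $\Omega$ and $\Omega'$, and the maps $x\otimes[v_0]\mapsto\pi_*x$ and $x\otimes[w_0]\mapsto\pi'_*x$ give identifications
$$H\otimes_{\Z[S]}\Q[\Omega]=H_1(X_0(p^2),\Q),\qquad H\otimes_{\Z[S]}\Q[\Omega']=H_1(X_{ns}(p),\Q).$$
In the first one, $H\otimes W^\perp$ is the sum of the two pull-backs of $H_1(X_0(p),\Q)$, that is, the rational homology of the old subvariety. In the second one, the trivial character contributes nothing by Lemma \ref{coinv}. Thus
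$$H\otimes_{\Z[S]}W=H_1(J_0(p^2)^{\new},\Q),\qquad H\otimes_{\Z[S]}W'=H_1(J_{ns}(p),\Q)=H_1(A,\Q).$$

An $S$-equivariant map $W\to W'$, extended by zero on $W^\perp$, sends $[v_0]$ to $y[w_0]$ for some $y\in\Q[S]$. The map that it induces on homology comes from $(\deg\pi)^{-1}\,\pi'_*\circ y\circ\pi^*$, hence from an element of $\Hom_K(J_0(p^2)^{\new},A)\otimes\Q$. If the map is $G$-equivariant, this element is defined over $\Q$. Indeed, $H_1(Y(\C),\Z)=H\otimes_{\Z[S]}\Z[G]$, so the same formula holds with $Y$ and $G$ in place of $X$ and $S$.

\begin{lemma}\label{periods}
One has $H_1(J_0(p^2)^{\new},\Z)=\cH(L)$ and $H_1(A,\Z)=\cH(L')$.
\end{lemma}

\begin{proof}
The lattices $H_1(J_0(p^2)^{\new},\Z)$ and $\cH(L)$ are the projections to $H\otimes W$ of $H_1(X_0(p^2),\Z)$ and of $\pi_*H$, respectively. Let $b\colon X_0(p^2)\to X_0(p)$ be the degeneracy map attached to a Borel subgroup $B\supset T$. The group $B\cap S$ is the semidirect product of a normal subgroup of order $p$ and $T\cap S$. So, by Lemma \ref{coker}, $b_*$ induces an isomorphism
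$$H_1(X_0(p^2),\Z)/\pi_*H\ \longrightarrow\ H_1(X_0(p),\Z)/b_*\pi_*H$$
between groups killed by $p-1$. For $x\in H_1(X_0(p^2),\Z)$ one has $b_*(x-b^*b_*x)=(1-p)\,b_*x$, and therefore $x-b^*b_*x$ lies in $\pi_*H$. As $b^*b_*x$ is old, the two projections coincide.

For the second equality, note that $H_1(A,\Z)=\pi'_*H=\cH(\Z[\Omega'])=\cH(I^\vee)$. By Lemma \ref{coinv}, the map $H\otimes I\to H\otimes\Z[\Omega']$ is surjective. So $\cH(I)=\cH(I^\vee)$, and $\cH(L')$ lies between them.
\end{proof}

\begin{thm}\label{main}
Let $p\geq7$ be a prime, let $n$ be the numerator of $(p+1)/12$ and let $K$ be the quadratic subfield of the $p$-th cyclotomic field.
\begin{enumerate}
\item[\rm(a)] There is an isogeny $J_0(p^2)^{\new}\to J_{ns}(p)$ defined over $K$ whose kernel is cyclic of order $n$.
\item[\rm(b)] Every isogeny over $\C$ between $J_0(p^2)^{\new}$ and $J_{ns}(p)$, in either direction, has degree divisible by $n$. Moreover,
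$$h\big(J_{ns}(p)\big)=h\big(J_0(p^2)^{\new}\big)+\tfrac12\log n.$$
\item[\rm(c)] For every integer $m>1$, there is an isogeny $J_0(p^2)^{\new}\to J_{ns}(p)$ defined over $\Q$ whose degree is $n$ times an integer prime to $m$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{global} and Lemma \ref{periods}, some element of $\Hom_K(J_0(p^2)^{\new},A)\otimes\Q$ induces a bijection on integral homology. It is then an isomorphism
\begin{equation}\label{iso}
J_0(p^2)^{\new}\simeq A
\end{equation}
defined over $K$. Composing it with $\nu$ gives (a), and Proposition \ref{height} gives (b).

For every prime $\ell$, the module $\Hom_{\Z[G]}(L,L')\otimes\Z_\ell=\Hom_{\Z_\ell[G]}(L_\ell,L'_\ell)$ contains an isomorphism, by Propositions \ref{away} and \ref{atp}. The Chinese remainder theorem provides a $G$-equivariant map $L\to L'$ which is bijective mod $\ell$ for all $\ell\mid m$. It is injective, with finite cokernel of order prime to $m$, and so is the induced map $\cH(L)\to\cH(L')$. We obtain an isogeny $J_0(p^2)^{\new}\to A$ over $\Q$ of degree prime to $m$, whose composition with $\nu$ gives (c).
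\end{proof}

\begin{rem}
Dually, (\ref{iso}) says that $J_{ns}(p)/\Sigma$ is isomorphic over $K$ to the new subvariety of $J_0(p^2)$. The proof of (c) shows that these two varieties have isomorphic $\ell$-adic Tate modules over $\Q$ for every prime $\ell$.
\end{rem}

We can now list the levels at which there is an isomorphism. The implication from $p=11$ is the result of \cite{FG}, of which we give a new proof.

\begin{cor}\label{eleven}
For a prime $p\geq7$, the varieties $J_0(p^2)^{\new}$ and $J_{ns}(p)$ are isomorphic over $\C$ if and only if $p=11$. In that case, the map $\Phi/11$ induces an isomorphism defined over $\Q$.
\end{cor}

\begin{proof}
By Theorem \ref{main}(b), an isomorphism forces $p+1$ to divide $12$. Let then $p=11$, so that $A=J_{ns}(11)$. In view of Propositions \ref{away} and \ref{atp} and Lemma \ref{periods}, it suffices to show that $\beta$ induces an automorphism of $\cH(L)\otimes\Z_{11}$. The four newforms of level $121$ are rational, and their eigenvalues for the Hecke operator $T_2$ are $-1,0,1,2$ \cite{Cre}. These are distinct mod $11$, so $\Z_{11}[T_2]$ is the maximal order of $\End_\Q(J_0(121)^{\new})\otimes\Q_{11}=\Q_{11}^4$. Since $\beta$ and $\beta^{-1}$ are integral over $\Z_{11}$, they act through this order, which preserves the lattice.
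\end{proof}

A step in the proof given in \cite{FG} is that $J_0(121)$ and $J_{ns}(11)$ have the same optimal elliptic quotients, where \emph{optimal} means that the kernel is connected. This also extends to every level, with no need for the field $K$. Recall that $J_0(p^2)^{\new}$ is isogenous over $\Q$ to a product of $\Q$-simple, pairwise non-isogenous factors, indexed by the Galois orbits of newforms.

\begin{prop}\label{factors}
For a weight $2$ newform $f$ on $\Gamma_0(p^2)$, let $A_f$ and $A'_f$ be the corresponding optimal quotients of $J_0(p^2)$ and $J_{ns}(p)$. The map $\Phi/p$ induces an isogeny $A_f\to A'_f$ defined over $\Q$ whose kernel is cyclic of order dividing $n$.
\end{prop}

\begin{proof}
For $d\in\{p-1,p,p+1\}$, let $e_d\in\Q[G]$ be the sum of the central idempotents of the characters of degree $d$. By (\ref{tree}), $e_dL_p$ is the direct sum of the modules $e_dM_j$, and each of them lies in a single constituent of $W_p$. So $\beta\,e_dL_p=e_dL_p$, and Propositions \ref{away} and \ref{atp} yield $p^{-1}\Phi(e_dL)=e_dL'$.

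One of the three idempotents, say $e_d$, acts as the identity on $A_f$ and on $A'_f$. Then $H_1(A_f,\Z)$ is the image of $\cH(e_dL)$ in $H_1(A_f,\Q)$, and $\Phi/p$ maps it bijectively onto the image of $\cH(e_dL')$ in $H_1(A'_f,\Q)$. This is also the image of $\cH(L')=H_1(A,\Z)$. So it is a sublattice of $H_1(A'_f,\Z)$, with quotient a homomorphic image of $H_1(J_{ns}(p),\Z)/H_1(A,\Z)\simeq\Z/n\Z$.
\end{proof}

For $p=7$, both varieties in Theorem \ref{main} are elliptic curves, so the minimal degree $n=2$ is attained over $\Q$ by Proposition \ref{factors}.

We end with the quotients $X_0^+(p^2)$ and $X_{ns}^+(p)$ of $Y$ by the normalizers of $T$ and $T'$, which for $p=13$ are isomorphic curves \cite{Bar}. For their Jacobians, Th\'eor\`eme 4 in \cite{dSE} gives isogenies of degree prime to any prime $\ell\nmid p-1$. On passing to the new quotient no prime has to be excluded, and the factor $n$ disappears.

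\begin{cor}
For every integer $m>1$, there is an isogeny over $\Q$ of degree prime to $m$ from the new quotient of $\Jac(X_0^+(p^2))$ to $\Jac(X_{ns}^+(p))$.
\end{cor}

\begin{proof}
The two normalizers meet $S$ in dihedral groups, which are generated by involutions. By Lemma \ref{coker}, $H$ maps onto the integral homology of both curves. With $e:=(1+\iota)/2$, the homology lattices of the two abelian varieties are therefore $e\,\cH(L)$ and $e\,\cH(L')$. The map $L\to L'$ in the proof of Theorem \ref{main}(c) commutes with $\iota$, so it induces the required isogeny.
\end{proof}

\end{document}
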